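\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ex}[2]{\langle #1\rangle_{#2}}
\newcommand{\dl}{\underline{d}}
\newcommand{\du}{\overline{d}}
\newcommand{\CDI}{\dot C_{\mathrm{DI}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\KL}{KL}

\begin{document}

\title{Deterministic identification for arbitrary memoryless channels: the capacity is half the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
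\maketitle
\pagestyle{plain}

\begin{abstract}
The linearithmic ($n\log n$) deterministic identification (DI) capacity of a channel with finite output is known to lie between $d/4$ and $d/2$, where $d$ is the lower Minkowski dimension of the channel image in Hellinger distance. The upper bound was recently attained for the Bernoulli channel and other channels with $d=1$. We prove that $\CDI(W)=d/2$ for every memoryless channel, with arbitrary input and arbitrary classical or quantum output. For finite output, and whenever the image is a doubling metric space, we determine the optimal code size up to a factor $e^{O(n)}$. With both errors at most $e^{-nE}$, the best linear rate is the logarithm of the packing number at scale $\sqrt E$, up to an additive constant, throughout the range $E\ge 3/n$. Without the doubling property, packing numbers of order $\delta^{-d}$ determine the rate up to $O(\log\log(1/E))$, and we show that a loss of this order can occur.
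\end{abstract}

\section{Introduction}
In the identification problem of Ahlswede and Dueck \cite{AD}, the receiver chooses a message and has to decide only whether that message was sent. Randomised encoders then support doubly exponentially many messages. If the encoder must be deterministic, a discrete memoryless channel supports only exponentially many \cite{AC,SPBD}. Continuous input alphabets lead to an intermediate, \emph{linearithmic} behaviour, in which the logarithm of the number of messages is of order $n\log n$ \cite{SPBD,CDBW:finite}.

\begin{definition}\label{def:code}
An $(n,N,\lambda_1,\lambda_2)$ \emph{deterministic identification (DI) code} for a channel $W:\cX\to\cY$ consists of $N$ words $u\in\cX^n$, each with a measurable set $\cD_u\subset\cY^n$, such that
\[
W_u(\cD_u)\ge1-\lambda_1,\qquad W_v(\cD_u)\le\lambda_2
\]
for all code words $u\neq v$. Here $W_u=W_{u_1}\otimes\dots\otimes W_{u_n}$. The supremum of the possible $N$ is denoted $N^*(n,\lambda_1,\lambda_2)$.
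\end{definition}

The capacity $\CDI(W)$ is the supremum of $\liminf_n \frac{\ln N}{n\ln n}$ over sequences of codes with vanishing errors. The optimistic capacity $\CDI^{\mathrm{opt}}(W)$ is defined with $\limsup$ instead.

Let $\Gamma(\delta)$ be the packing number of the channel image at Hellinger distance $\delta$, and let $\dl$ and $\du$ be its lower and upper Minkowski dimensions (see Section~\ref{sec:model}). For finite $\cY$, Colomer, Deppe, Boche and Winter \cite{CDBW:finite} proved
\begin{equation}\label{eq:gap}
\frac{\dl}{4}\le\CDI(W)\le\frac{\dl}{2},\qquad
\frac{\du}{4}\le\CDI^{\mathrm{opt}}(W)\le\frac{\du}{2}.
\end{equation}
Finite-dimensional quantum outputs are treated in \cite{CDBW:finite,CDBW:quantum}. The gap reappears in the rate-reliability tradeoff \cite{CDBW:RR}: for error exponent $E$, the known codes use a packing at scale $E^{1/4}$, whereas the converse uses a covering at scale $E^{1/2}$.

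Progress came from layered codes. Refining the galaxy codes of \cite{galaxy}, the paper \cite{CDBW:Gauss} obtained capacity $\frac12$ for white Gaussian noise, and Huffmann and Boche \cite{HB} extended this value to Gaussian noise with memory using lattices. The work closest to ours is \cite{CDBW:Bern}. It shows that the Bernoulli channel has capacity $\frac12$, and deduces $\CDI(W)\ge\frac12$ when the channel image contains a curve. This settles such channels when they have dimension one, together with the leading term of their tradeoff for small $E$. Higher-dimensional and fractal images are left there as an open problem.

In this paper we solve that problem, with no assumption on the alphabets or the image. Theorem~\ref{thm:capacity} states that
\begin{equation}\label{eq:main1}
\CDI(W)=\frac{\dl}{2},\qquad \CDI^{\mathrm{opt}}(W)=\frac{\du}{2}
\end{equation}
for every memoryless channel, classical or classical-quantum, and that the strong converse holds. For finite output, and more generally for doubling images, Theorem~\ref{thm:RR} gives the much finer formula
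\begin{equation}\label{eq:main2}
\ln N^*(n,e^{-nE},e^{-nE})=n\ln\Gamma(\sqrt E)+O(n),
\end{equation}
uniformly in $E\ge3/n$. For the Bernoulli channel with fixed errors we get $\ln N^*=\frac n2\ln n+O(n)$, where \cite{CDBW:Bern} gives $(\frac12-o(1))n\ln n$.

Sections~\ref{sec:model} and~\ref{sec:prelim} set up the model and the tests we use. The code is built in Section~\ref{sec:code}, and Section~\ref{sec:examples} gives examples. Section~\ref{sec:RR} treats the tradeoff, including unequal errors and a channel showing that \eqref{eq:main2} fails without the doubling property. We close in Section~\ref{sec:concl}.

\section{Channel model}\label{sec:model}
A \emph{state} is either a probability measure on a measurable space $\cY$ or a density operator on a separable Hilbert space. An \emph{observable} $G$ is accordingly a bounded measurable real function or a bounded self-adjoint operator. We write $\|G\|$ for its supremum or operator norm and $\ex{G}{p}$ for its expectation in the state $p$.

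A \emph{channel} is any map $x\mapsto W_x$ from a non-empty set $\cX$ to states. In the quantum case, $\cD_u$ in Definition~\ref{def:code} is an operator with $0\le\cD_u\le I$, and $W_v(\cD_u)$ means $\Tr W_v\cD_u$. All logarithms are natural unless a base is shown.

The \emph{Hellinger distance} is
\[
h(p,q):=\|\sqrt p-\sqrt q\|_2\in[0,\sqrt2],
\]
with the $L^2$ norm (for densities with respect to a dominating measure) or the Hilbert--Schmidt norm. We identify each input $x$ with $W_x$, so that $\cX$ is a metric space, with closed balls $B(x,r)$. A set is \emph{$\delta$-separated} if its distinct points are at distance at least $\delta$. Let $\Gamma(\delta)\in[1,\infty]$ be the supremum of the sizes of such subsets of $\cX$, and put
\[
\dl:=\liminf_{\delta\to0}\frac{\ln\Gamma(\delta)}{\ln(1/\delta)},\qquad
\du:=\limsup_{\delta\to0}\frac{\ln\Gamma(\delta)}{\ln(1/\delta)}.
\]
These are the dimensions of $\{\sqrt{W_x}\}$ used in \cite{CDBW:finite}.

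\begin{definition}\label{def:growth}
A finite $\delta$-separated set $S\subset\cX$ has \emph{growth} $\Lambda\ge1$ if $|S\cap B(x,2^j\delta)|\le e^{\Lambda j}$ for all $x\in S$ and all integers $j\ge1$. The channel is \emph{doubling}, with constant $D\ge2$, if for all $r>0$ every ball of radius $2r$ in $\cX$ is covered by $D$ balls of radius $r$.
\end{definition}

Any $\Lambda\ge\max\{1,\ln|S|\}$ is always admissible. For a doubling channel, a ball of radius $2^j\delta$ is covered by $D^{j+2}$ balls of radius $\delta/4$, so $\Lambda=3\ln D$ is admissible for every $S$ and $\delta$. Similarly, covering balls of radius $\delta$ by balls of radius $\delta/8$ gives
\begin{equation}\label{eq:doubling}
\Gamma(\delta/2)\le D^3\,\Gamma(\delta),\qquad \Gamma(2)=1.
\end{equation}
Every subset of $\RR^k$ is doubling with $D=5^k$, by a volume argument. Hence all channels with finite output or finite-dimensional quantum output are doubling.

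The following converse is that of \cite{CDBW:finite,CDBW:RR}. We repeat the argument because we need it for general outputs.

\begin{lemma}\label{lem:converse}
For every channel the following hold.
\begin{itemize}
\item[(a)] If $\theta:=1-\lambda_1-\lambda_2>0$, then\\ $N^*(n,\lambda_1,\lambda_2)\le\Gamma\big(\theta/(3\sqrt n)\big)^n$.
\item[(b)] If $3/n\le E\le1$, then\\ $N^*(n,e^{-nE},e^{-nE})\le\Gamma(\sqrt E/4)^n$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\delta$ be the scale in the statement, and assume $\Gamma(\delta)<\infty$. Each input is within $\delta$ of a point of a maximal $\delta$-separated set. So if $N>\Gamma(\delta)^n$, two code words satisfy $h(u_i,v_i)\le2\delta$ for all $i$.

The affinity $A(p,q):=\langle\sqrt p,\sqrt q\rangle=1-h(p,q)^2/2$ is multiplicative under tensor products. It is at most the fidelity, so $\frac12\|p-q\|_1\le\sqrt{1-A(p,q)^2}$ by \cite{FvdG}. Since $\frac12\|W_u-W_v\|_1\ge1-\lambda_1-\lambda_2$, we obtain
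\[
(1-2\delta^2)^{2n}\le1-(1-\lambda_1-\lambda_2)^2.
\]
In (a) the left side is at least $1-4\theta^2/9$, a contradiction. In (b) the left side is at least $e^{-nE/2}$ and the right side is at most $4e^{-nE}$, which contradicts $nE\ge3$.
\end{proof}

\section{Preliminaries and strategy intuition}\label{sec:prelim}
The converse uses only that code words can be told apart in pairs. A decoder has a harder task, since one test must reject all other code words. The entropy-typical test of \cite{CDBW:finite} does this for words whose letters differ by $\delta$, using a signal of size $n\delta^2$ against fluctuations of size $\sqrt n$. This requires $\delta\gg n^{-1/4}$.

Suppose, however, that the two letters in each position are known to lie in a common cell of diameter $\rho$. We will find a test whose fluctuations are only of size $\rho\sqrt n$. If the letters differ by nearly $\rho$, the test succeeds once $\rho\gg n^{-1/2}$. We therefore use one test for each dyadic scale. Testing scale by scale is the idea of \cite{galaxy,CDBW:Gauss,CDBW:Bern}. Our layers, however, are partitions of the single-letter alphabet, and need no spheres, orthogonality or linear structure in $\cX$.

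We begin with two states. The classical observable below is the one used in robust estimation by Baraud and Birg\'e \cite{BB}.

\begin{lemma}\label{lem:pair}
For states $p,q$ there is an observable $G_{pq}$ with $\|G_{pq}\|\le1$, $G_{qp}=-G_{pq}$, and
\begin{align*}
\ex{G_{pq}}{p}-\ex{G_{pq}}{q}&=h(p,q)^2,\\
\ex{G_{pq}^2}{p}+\ex{G_{pq}^2}{q}&\le\tfrac32h(p,q)^2.
\end{align*}
\end{lemma}
\begin{proof}
Let $\Sigma=\sqrt p+\sqrt q$ and $\Delta=\sqrt p-\sqrt q$. Classically, take $G=\Delta/\Sigma$ with $0/0=0$, and use $p-q=\Sigma\Delta$ and $p+q\le\Sigma^2$.

In the quantum case, define as a quadratic form
\[
G:=2\int_0^\infty e^{-t\Sigma}\Delta e^{-t\Sigma}\,dt.
\]
Since $-\Sigma\le\Delta\le\Sigma$, the integral converges and $-I\le G\le I$. Take an eigenbasis of the support of $\Sigma$, which contains that of $\Delta$, with eigenvalues $\sigma_a>0$. There $G_{ab}=2\Delta_{ab}/(\sigma_a+\sigma_b)$, so $G\Sigma+\Sigma G=2\Delta$. From $p-q=\frac12(\Sigma\Delta+\Delta\Sigma)$ we get $\Tr G(p-q)=\|\Delta\|_2^2$. Moreover,
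\[
\|G\Sigma\|_2^2=\tfrac12\sum_{a,b}|G_{ab}|^2(\sigma_a^2+\sigma_b^2)\le2\|\Delta\|_2^2
\]
and $\|G\Delta\|_2\le\|\Delta\|_2$. As $p+q=\frac12(\Sigma^2+\Delta^2)$, the last claim follows.
\end{proof}

The next proposition is the key step. It replaces the pairwise tests in a cell by a single observable for each state, at a cost that is only logarithmic in the size of the cell. The proof uses the duality between maximum likelihood for Gibbs distributions and regularised maximum entropy, cf.~\cite{DPS}.

\begin{proposition}\label{prop:score}
Let $\cA$ be a set of at most $e^\ell$ states, $\ell\ge1$, of diameter at most $\rho$, and let $0<s\le\rho$. There are observables $G_p$ and numbers $\psi(p)\in[0,\rho^2]$, for $p\in\cA$, such that for all $p,q\in\cA$,
\begin{equation}\label{eq:variance}
\|G_p\|\le1,\qquad \ex{G_p^2}{q}\le9\rho^2,
\end{equation}
and
\begin{equation}\label{eq:score}
\begin{split}
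\ex{G_p}{p}-\ex{G_p}{q}\ge{}&\psi(q)-\psi(p)\\
&+\frac{s^6}{288\,\ell\rho^4}\,\mathbf 1\{h(p,q)\ge s\}.
\end{split}
\end{equation}
\end{proposition}
\begin{proof}
Let $\cG$ be the convex hull of the finitely many $G_{pq}$ with $p,q\in\cA$. It is compact and contains $0$. For $r\in\cA$, Lemma~\ref{lem:pair} gives
\[
\|G_{pq}\sqrt r\|_2\le\|G_{pq}\sqrt p\|_2+h(p,r)\le3\rho.
\]
By convexity, every $G\in\cG$ satisfies $\|G\|\le1$ and $\ex{G^2}{r}=\|G\sqrt r\|_2^2\le9\rho^2$. Writing $p-q=\sqrt p\,(\sqrt p-\sqrt q)+(\sqrt p-\sqrt q)\sqrt q$ and using Cauchy--Schwarz, we also get
\begin{equation}\label{eq:osc}
|\ex{G}{p}-\ex{G}{q}|\le6\rho^2\qquad(G\in\cG,\ p,q\in\cA).
\end{equation}

Put $\beta:=4\ell/s^2$. To each $G\in\cG$ associate the probability distribution on $\cA$
\[
\mu_G(r):=\frac{e^{\beta\ex{G}{r}}}{\sum_{r'\in\cA}e^{\beta\ex{G}{r'}}}.
\]
Choose $G_p\in\cG$ to maximise $\mu_G(p)$. Write $\mu_p:=\mu_{G_p}$ and $\psi(p):=-\beta^{-1}\ln\mu_p(p)$. Comparison with $G=0$ shows that $0\le\psi(p)\le\ell/\beta\le\rho^2$.

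Consider the linear functional
\[
\xi_q(G):=\ex{G}{q}-\sum_{r\in\cA}\mu_q(r)\ex{G}{r}.
\]
The derivative of $G\mapsto\ln\mu_G(q)$ at its maximiser $G_q$ is $\beta\xi_q$. Also $\beta\xi_q(G_q)=\ln\mu_q(q)+H(\mu_q)\le\ell$, where $H$ is the Shannon entropy. Since $\cG$ is convex,
\begin{equation}\label{eq:opt}
\xi_q(G)\le\xi_q(G_q)\le s^2/4\qquad(G\in\cG).
\end{equation}
Expanding the definitions, with $\KL$ the relative entropy, gives
\begin{align*}
\ex{G_p}{p}-\ex{G_p}{q}&=\psi(q)-\psi(p)+\frac1\beta\ln\frac{\mu_q(q)}{\mu_p(q)},\\
\ln\frac{\mu_q(q)}{\mu_p(q)}&=\KL(\mu_q\|\mu_p)+\beta\,\xi_q(G_q-G_p).
\end{align*}
The last term is non-negative by \eqref{eq:opt}. This proves \eqref{eq:score} when $h(p,q)<s$.

If $h(p,q)\ge s$, then by Lemma~\ref{lem:pair}, \eqref{eq:opt} and \eqref{eq:osc},
\begin{align*}
s^2&\le\ex{G_{pq}}{p}-\ex{G_{pq}}{q}\\
&=\xi_p(G_{pq})+\xi_q(G_{qp})+\sum_r(\mu_p-\mu_q)(r)\,\ex{G_{pq}}{r}\\
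&\le s^2/2+3\rho^2\|\mu_p-\mu_q\|_1.
\end{align*}
Pinsker's inequality now gives
\[
\KL(\mu_q\|\mu_p)\ge\tfrac12\|\mu_p-\mu_q\|_1^2\ge\frac{s^4}{72\rho^4}.
\]
Dividing by $\beta$ completes the proof.
\end{proof}

We will use Bernstein's inequality \cite{BLM} in the following form. If $Z_1,\dots,Z_n$ are independent, $|Z_i|\le1$, $\mathbb EZ_i^2\le9\rho^2$ and $0<\tau\le\rho^2$, then for either sign
\begin{equation}\label{eq:bernstein}
\Pr\Big\{\pm\sum_i(Z_i-\mathbb EZ_i)\ge n\tau\Big\}\le e^{-n\tau^2/(20\rho^2)}.
\end{equation}

\section{Optimal DI code construction for arbitrary channels}\label{sec:code}
Fix $\epsilon\in(0,1]$ and a finite $\delta$-separated set $S\subset\cX$ of growth $\Lambda$, with $|S|\ge2$. We first thin out $S$ to obtain a primitive code book (Section~\ref{ssec:primitive}), then expurgate it (Section~\ref{ssec:expurgate}) and analyse the decoder (Section~\ref{ssec:errors}). The capacity is derived in Section~\ref{ssec:capacity}.

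Let $\rho_j:=2^j\delta$, and let $J\ge1$ be the least positive integer with $\rho_J\ge\sqrt2$. As $\delta\le\sqrt2$, we have $\rho_J<3$. Put $\kappa:=\lceil(9\Lambda/\epsilon)^2\rceil$ and, for $1\le j\le J$,
\begin{equation}\label{eq:parameters}
\begin{gathered}
\ell_j:=\Lambda j,\qquad K_j:=\kappa j^4,\qquad s_j:=\frac{\rho_j}{4K_j},\\
Q_j:=2^{23}\ell_jK_j^7,\qquad \tau_j:=\frac{\rho_j^2}{Q_j}.
\end{gathered}
\end{equation}
What matters is that $K_j$ grows fast enough to make the rate losses summable, and much more slowly than $\rho_j$.

\subsection{Primitive code book description}\label{ssec:primitive}
We remove letters from $S$ until it splits into well separated cells at every scale. The method is ball growing \cite{Awerbuch}, in the spirit of the metric Ramsey theorems of \cite{BLMN}.

\begin{proposition}\label{prop:cells}
There are a set $T\subset S$ with
\[
\ln|T|\ge\ln|S|-\sum_{j=1}^J\frac{\ell_j}{K_j}
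\]
and partitions $\cP_0,\dots,\cP_J$ of $T$ with the following properties. The cells of $\cP_0$ are single points, and $\cP_J=\{T\}$. For $1\le j\le J$:
\begin{itemize}
\item[(i)] each cell of $\cP_j$ has diameter at most $\rho_j$ and at most $e^{\ell_j}$ elements;
\item[(ii)] points in different cells of $\cP_{j-1}$ are at distance at least $s_j$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $1\le j<J$ and $V\subset S$. Pick $x\in V$ and consider the sets
\[
V_t:=V\cap B\Big(x,\frac{t\rho_j}{2K_j}\Big),\qquad 0\le t\le K_j.
\]
Since $|V_0|=1$ and $|V_{K_j}|\le e^{\ell_j}$, some $t<K_j$ has $|V_{t+1}|\le e^{\ell_j/K_j}|V_t|$. Declare $V_t$ a cell, delete $V_{t+1}$ from $V$, and repeat until $V$ is empty. The cells contain at least a fraction $e^{-\ell_j/K_j}$ of the initial set. They have diameter at most $\rho_j$ and mutual distance at least $\rho_j/(2K_j)\ge s_{j+1}$.

Starting from $S$, do this for $j=1,\dots,J-1$, each time on the points kept so far. Let $T$ be the final set, and restrict all the partitions to $T$. For $j=1$, (ii) holds because $\delta\ge s_1$. For $j=J$, the diameter bound holds because $\rho_J\ge\sqrt2$. The size bound in (i) follows from Definition~\ref{def:growth}.
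\end{proof}

The \emph{primitive code book} is $T^n$. For $u\in T^n$, let $u^{[j]}\in\cP_j^n$ be the sequence of cells containing its letters. The partitions need not be nested.

For each $1\le j\le J$, apply Proposition~\ref{prop:score} to every cell of $\cP_j$, with parameters $\ell_j,\rho_j,s_j$. This assigns an observable $G^{(j)}_x$ and a number $\psi_j(x)$ to each $x\in T$. By \eqref{eq:parameters}, the gain in \eqref{eq:score} satisfies
\begin{equation}\label{eq:gain}
\frac{s_j^6}{288\,\ell_j\rho_j^4}\ge\frac{\rho_j^2}{2^{21}\ell_jK_j^6}=4K_j\tau_j.
\end{equation}
Finally, put $\Psi_j(u):=\sum_{i=1}^n\psi_j(u_i)\in[0,n\rho_j^2]$.

\subsection{Expurgation}\label{ssec:expurgate}
At each layer we impose a Hamming distance and make $\Psi_j$ almost constant. These two steps are used in \cite{CDBW:finite,CDBW:RR} at a single scale, with the output entropy in the role of $\Psi_j$. Let $H_2$ denote the binary entropy.

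\begin{proposition}\label{prop:expurgate}
There is a set $\cC\subset T^n$ with
\begin{equation}\label{eq:size}
\frac{\ln|\cC|}{n}\ge\ln|S|-\sum_{j=1}^J\Big[\frac{2\ell_j}{K_j}+H_2\Big(\frac1{K_j}\Big)+\frac{\ln Q_j}{n}\Big]
\end{equation}
such that for all $u,v\in\cC$ and $1\le j\le J$:
\begin{itemize}
\item[(i)] if $u^{[j]}=v^{[j]}$, then $u^{[j-1]}$ and $v^{[j-1]}$ are equal or differ in more than $n/K_j$ positions;
\item[(ii)] $|\Psi_j(u)-\Psi_j(v)|\le2n\tau_j$.
\end{itemize}
\end{proposition}
\begin{proof}
Fix $j$, and form a graph whose vertices are the pairs $(u^{[j]},u^{[j-1]})$ with $u\in T^n$. Join two distinct pairs if their first components agree and their second components differ in at most $n/K_j$ positions. A cell of $\cP_j$ meets at most $e^{\ell_j}$ cells of $\cP_{j-1}$. Hence a vertex and its neighbours number at most
\[
\sum_{t\le n/K_j}\binom nt e^{\ell_jt}\le\exp\Big(n\Big[H_2\Big(\frac1{K_j}\Big)+\frac{\ell_j}{K_j}\Big]\Big).
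\]
Greedy colouring gives a proper colouring with at most this many colours. Also divide $[0,n\rho_j^2]$ into at most $Q_j$ intervals of length at most $2n\tau_j$.

Label each $u\in T^n$ by the colour of its pair and the interval containing $\Psi_j(u)$, for every $j$. Let $\cC$ be a largest set of words with identical labels. Then (i) and (ii) hold, and \eqref{eq:size} follows from Proposition~\ref{prop:cells}.
\end{proof}

\subsection{Decoding strategy and error analysis}\label{ssec:errors}
For $u\in\cC$ and $1\le j\le J$, define the observable
\[
L^{(j)}_u:=\sum_{i=1}^nG^{(j)}_{u_i},
\]
where the $i$-th term acts on the $i$-th output. The layer-$j$ test accepts when
\begin{equation}\label{eq:test}
L^{(j)}_u\ge\ex{L^{(j)}_u}{W_u}-n\tau_j.
\end{equation}
Let $\Pi^{(j)}_u$ be the indicator function, or the spectral projection, of this event.

In a product state $W_v$, the value of $L^{(j)}_u$ is distributed as a sum of independent variables, in the quantum case as well. If $v^{[j]}=u^{[j]}$, these variables satisfy the hypotheses of \eqref{eq:bernstein}, by \eqref{eq:variance}. Taking $v=u$ gives
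\begin{equation}\label{eq:err1}
\ex{I-\Pi^{(j)}_u}{W_u}\le e^{-na_j},\qquad a_j:=\frac{\rho_j^2}{20\,Q_j^2}.
\end{equation}

Now let $v\in\cC$ differ from $u$. Since $u^{[0]}\ne v^{[0]}$ and $u^{[J]}=v^{[J]}$, there is a layer $j$ with $u^{[j-1]}\ne v^{[j-1]}$ and $u^{[j]}=v^{[j]}$. By Propositions~\ref{prop:expurgate}(i) and~\ref{prop:cells}(ii), more than $n/K_j$ positions have $h(u_i,v_i)\ge s_j$. Sum \eqref{eq:score} over all positions, and use \eqref{eq:gain} and Proposition~\ref{prop:expurgate}(ii):
\begin{align*}
\ex{L^{(j)}_u}{W_u}-\ex{L^{(j)}_u}{W_v}&\ge\Psi_j(v)-\Psi_j(u)+4n\tau_j\\
&\ge2n\tau_j.
\end{align*}
Acceptance under $W_v$ therefore requires a deviation of at least $n\tau_j$. For this layer, \eqref{eq:bernstein} gives
\begin{equation}\label{eq:err2}
\ex{\Pi^{(j)}_u}{W_v}\le e^{-na_j}.
\end{equation}

Put $\eta:=\sum_{j=1}^Je^{-na_j}$. For a classical channel, let $\cD_u$ be the event that all $J$ tests accept. Then both errors are at most $\eta$.

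For a quantum channel the tests need not commute, and we set
\[
F_u:=\sum_{j=1}^J(I-\Pi^{(j)}_u),\qquad \cD_u:=\big(I+\eta^{-1/2}F_u\big)^{-1}.
\]
Since $I-\cD_u\le\eta^{-1/2}F_u$, the first error is at most $\sqrt\eta$ by \eqref{eq:err1}. Since $F_u\ge I-\Pi^{(j)}_u$ and inversion reverses the operator order, $\cD_u\le\Pi^{(j)}_u+\sqrt\eta\,I$ for every $j$. By \eqref{eq:err2}, the second error is at most $\eta+\sqrt\eta$. In both settings, then,
\begin{equation}\label{eq:errors}
\lambda_1,\lambda_2\le2\sqrt\eta\qquad\text{if }\eta\le1.
\end{equation}

\subsection{Capacity-achieving code}\label{ssec:capacity}
The construction yields a bound at finite block length, from which all our achievability results follow.

\begin{theorem}\label{thm:code}
There is an absolute constant $c_0\in(0,1]$ with the following property. Let $W$ be any channel, let $S\subset\cX$ be a finite non-empty $\delta$-separated set of growth $\Lambda$, and let $\epsilon\in(0,1]$. If
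\[
\frac1n\le E\le c_0\Big(\frac\epsilon\Lambda\Big)^{30}\delta^2,
\]
then there is an $(n,N,e^{-nE},e^{-nE})$ DI code with
\[
\ln N\ge n(\ln|S|-\epsilon).
\]
\end{theorem}
\begin{proof}
The case $|S|=1$ is trivial, so we take the code $\cC$ above. By \eqref{eq:parameters} and \eqref{eq:err1},
\[
a_j=\frac{4^j\delta^2}{20\cdot2^{46}\Lambda^2\kappa^{14}j^{58}}.
\]
We have $\kappa\le2(9\Lambda/\epsilon)^2$ and $\inf_{j\ge1}4^jj^{-59}>0$. So for a small enough absolute $c_0$, we get $a_j\ge4jE$ for all $j$. As $nE\ge1$,
\[
\eta\le\sum_{j\ge1}e^{-4jnE}\le\tfrac14e^{-2nE},
\]
and \eqref{eq:errors} gives the claimed errors.

For the rate, $na_j\ge1$ and $\rho_j<3$ imply $n\ge Q_j^2$. Hence $(\ln Q_j)/n\le1/Q_j\le1/K_j$. Using $H_2(a)\le2\sqrt a$, the sum in \eqref{eq:size} is at most
\[
\sum_{j\ge1}\frac{5\Lambda}{\sqrt\kappa\,j^2}\le\frac{9\Lambda}{\sqrt\kappa}\le\epsilon.\qedhere
\]
\end{proof}

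\begin{theorem}\label{thm:capacity}
For every classical or classical-quantum channel, $\CDI(W)=\dl/2$ and $\CDI^{\mathrm{opt}}(W)=\du/2$, infinite values included. Moreover, for all $\lambda_1,\lambda_2>0$ with $\lambda_1+\lambda_2<1$,
\begin{align*}
\liminf_{n\to\infty}\frac{\ln N^*(n,\lambda_1,\lambda_2)}{n\ln n}&=\frac{\dl}2,\\
\limsup_{n\to\infty}\frac{\ln N^*(n,\lambda_1,\lambda_2)}{n\ln n}&=\frac{\du}2.
\end{align*}
\end{theorem}
\begin{proof}
Since $\Gamma$ is monotone, $\dl$ and $\du$ can be computed along any eventually decreasing sequence $\delta_n\to0$ with $\ln\delta_{n+1}/\ln\delta_n\to1$. The upper bounds thus follow from Lemma~\ref{lem:converse}(a).

For the lower bounds, fix an integer $b\ge1$ and let $\delta_n:=(\ln n)^{16}/\sqrt n$. Take a $\delta_n$-separated set of size $\min\{\Gamma(\delta_n),n^b\}$. For $n\ge3$ it has growth $\Lambda=b\ln n$. For large $n$, Theorem~\ref{thm:code} applies with $\epsilon=1$ and $nE=c_0b^{-30}(\ln n)^2$. The errors vanish, and
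\[
\frac{\ln N}{n\ln n}\ge\min\Big\{\frac{\ln\Gamma(\delta_n)}{\ln n},\,b\Big\}-\frac1{\ln n}.
\]
As $\ln(1/\delta_n)\sim\frac12\ln n$, the right side has lower limit $\min\{\dl/2,b\}$ and upper limit $\min\{\du/2,b\}$. Finally, $b$ is arbitrary.
\end{proof}

\begin{corollary}\label{cor:linear}
For a doubling channel and fixed $\lambda_1,\lambda_2>0$ with $\lambda_1+\lambda_2<1$,
\[
\ln N^*(n,\lambda_1,\lambda_2)=n\ln\Gamma(n^{-1/2})+O(n).
\]
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:code} with $\epsilon=1$, $\Lambda=3\ln D$, $nE=1-\ln\min\{\lambda_1,\lambda_2\}$ and a largest $\delta$-separated set, where $\delta=\Lambda^{15}\sqrt{E/c_0}$. This scale and that of Lemma~\ref{lem:converse}(a) are both constant multiples of $n^{-1/2}$. By \eqref{eq:doubling}, such a factor changes $\ln\Gamma$ by $O(1)$.
\end{proof}

\section{Special examples}\label{sec:examples}
Each channel below is doubling and has $\Gamma(\delta)\asymp\delta^{-d}$ as $\delta\to0$. Corollary~\ref{cor:linear} therefore gives $\ln N^*=\frac d2n\ln n+O(n)$.

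\emph{The Bernoulli channel and the simplex.} Suppose the input selects an arbitrary distribution on $k\ge2$ symbols. The square roots fill an orthant of the unit sphere in $\RR^k$, so $d=k-1$ and $\CDI=(k-1)/2$. The case $k=2$ is the Bernoulli channel. For $k\ge3$, the lower bounds of \cite{CDBW:finite,CDBW:Bern} give only $(k-1)/4$. If the input selects an arbitrary density operator on $\mathbb C^k$, then $\CDI=(k^2-1)/2$.

\emph{A fractal image.} Restrict the Bernoulli parameter to a middle-third Cantor set in $[\frac14,\frac34]$, where $h(x,x')\asymp|x-x'|$. The image contains no curve, and $\CDI=\ln2/(2\ln3)$.

\emph{Poisson and Gaussian channels.} For Poisson noise and for white Gaussian noise of variance $\sigma^2$, respectively,
\[
1-\tfrac12h^2=e^{-(\sqrt x-\sqrt{x'})^2/2},\quad 1-\tfrac12h^2=e^{-\|x-x'\|^2/(8\sigma^2)}.
\]
Thus $d=1$ for Poisson inputs in $[0,A]$, and $d=m$ for Gaussian inputs in a cube of $\RR^m$.

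\emph{Uniform noise.} Let $Y=x+Z$ with $x\in[0,1]$ and $Z$ uniform on $[0,1]$. Here $h(x,x')^2=2|x-x'|$, so $d=2$ and $\CDI=1$. The value $\frac12$ is therefore not universal even among scalar additive channels.

\section{Rate-reliability tradeoff}\label{sec:RR}
Define the optimal linear rate at error exponent $E$ by
\[
R(n,E):=\frac1n\ln N^*(n,e^{-nE},e^{-nE}).
\]
For doubling channels we determine it up to a constant, from errors of constant size to exponentially small ones.

\begin{theorem}\label{thm:RR}
For a doubling channel there is a constant $C$, depending only on $D$, such that
\[
\big|R(n,E)-\ln\Gamma(\sqrt E)\big|\le C
\]
for all $n\ge3$ and $E\ge3/n$. In particular, this holds for every channel with finite output or finite-dimensional quantum output, with $C$ depending only on the size or dimension of the output.
\end{theorem}
\begin{proof}
For $E\le1$, Theorem~\ref{thm:code} with $\epsilon=1$ and $\Lambda=3\ln D$, together with Lemma~\ref{lem:converse}(b), gives
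\[
\ln\Gamma\big(\Lambda^{15}\sqrt{E/c_0}\big)-1\le R(n,E)\le\ln\Gamma(\sqrt E/4).
\]
Now apply \eqref{eq:doubling}. For $E>1$, monotonicity shows that both $R(n,E)$ and $\ln\Gamma(\sqrt E)$ lie between $0$ and $\ln\Gamma(1/4)\le9\ln D$.
\end{proof}

Without the doubling property we lose a power of a logarithm in the scale.

\begin{theorem}\label{thm:RRgeneral}
If $\du<\infty$, there are $C,E_0>0$ such that for $3/n\le E\le E_0$,
\[
\ln\Gamma\Big(C\sqrt E\ln^{15}\frac1E\Big)-1\le R(n,E)\le\ln\Gamma\Big(\frac{\sqrt E}4\Big).
\]
In particular, if $\Gamma(\delta)\asymp\delta^{-d}$, then uniformly in this range
\[
R(n,E)=\frac d2\ln\frac1E+O\Big(\ln\ln\frac1E\Big).
\]
\end{theorem}
\begin{proof}
Put $\Lambda:=(\du+1)\ln(1/E)$ and $\delta:=\Lambda^{15}\sqrt{E/c_0}$. For small $E$ we have $\Lambda\ge1$ and $\ln\Gamma(\delta)\le\ln\Gamma(\sqrt E)\le\Lambda$. So a largest $\delta$-separated set has growth $\Lambda$, and Theorem~\ref{thm:code} applies with $\epsilon=1$. The upper bound is Lemma~\ref{lem:converse}(b).
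\end{proof}

The double logarithm cannot be removed. Consequently, Theorem~\ref{thm:RR} does not extend to all channels of finite dimension.

\begin{proposition}\label{prop:sharp}
There is a classical channel with countable alphabets and $\Gamma(\delta)\asymp1/\delta$ such that, for small $E$ and uniformly in $n\ge3/E$,
\[
R(n,E)\le\frac12\ln\frac1E-\frac12\ln\ln\frac1E+O(1).
\]
\end{proposition}
\begin{proof}
The channel has $2^t$ inputs of level $t$, for each $t\ge1$. An input $x$ of level $t$ is delivered unchanged with probability $q(x)=4^{-t}$, and is otherwise replaced by a common erasure symbol. Distinct inputs of levels $t\le t'$ satisfy $4^{-t}\le h^2\le2\cdot4^{-t}$, so $\Gamma(\delta)\asymp1/\delta$.

For distinct code words $u,v$, put
\[
w:=\sum_{i:u_i\ne v_i}\big(q(u_i)+q(v_i)\big).
\]
Couple the two outputs position by position. They can be made to agree with probability at least $\prod_{i:u_i\ne v_i}(1-\max\{q(u_i),q(v_i)\})\ge e^{-2w}$. Hence $2e^{-nE}\ge e^{-2w}$, and so $w\ge nE/4$.

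Let $\pi_t:=\min\{1,4^tE/10\}$. In each code word and for each $t$, replace $\lfloor\pi_tn_t\rfloor$ of its $n_t$ letters of level $t$ by a new symbol $*$. The replaced letters have total $q$-weight at most $nE/10$. Two code words with the same image would thus have $w\le nE/5$, so this operation is injective on the code.

It remains to count the images. Let $\theta$ be the least positive integer with $\theta4^\theta E\ge10$. Then
\[
\theta\ln2=\tfrac12\ln\tfrac1E-\tfrac12\ln\ln\tfrac1E+O(1).
\]
Give a letter of level $t$ the length $b_t:=t+|t-\theta|$, and give $*$ length $0$. We claim that $(1-\pi_t)b_t\le\theta$. This is clear if $t\le\theta$ or $\pi_t=1$. Otherwise $t=\theta+r$ with $r\ge1$, and the claim follows from $b_t=\theta+2r$ and $\pi_t\theta\ge4^r\ge2r$.

Rounding leaves at most one extra letter for each of the $O(\ln\frac1E)$ levels with $\pi_t<1$. Every image therefore has total length at most
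\[
B=n\theta+O\big(\ln^2\tfrac1E\big)\le n(\theta+O(1)).
\]
Since $1+\sum_t2^t2^{-b_t}\le4$, at most $4^n2^B$ words have total length at most $B$. Thus $R(n,E)\le\theta\ln2+O(1)$.
\end{proof}

Finally, we let the two errors decay at different speeds. It was shown in \cite{CDBW:RR} that one exponentially small error already destroys linearithmic growth. For finite output, the smaller error determines the linearithmic rate at all intermediate speeds too.

\begin{theorem}\label{thm:unequal}
For a classical channel with $|\cY|=k<\infty$ and $\beta_1,\beta_2\in(0,1)$, put $\beta:=\max\{\beta_1,\beta_2\}$. Then
\[
\liminf_{n\to\infty}\frac{\ln N^*(n,e^{-n^{\beta_1}},e^{-n^{\beta_2}})}{n\ln n}=\frac{\dl}2(1-\beta).
\]
The same holds with $\limsup$ and $\du$.
\end{theorem}
\begin{proof}
Let $E:=n^{\beta-1}$. The lower bound follows from Theorem~\ref{thm:RR}. For the upper bound, put $\delta:=\sqrt E/10$, and take $n$ so large that $nE\ge3$ and $\lambda_1,\lambda_2\le\frac14$.

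Label each input $x$ by a nearest point of a fixed maximal $\delta$-separated set. Also record, for each $y$, the word ``small'' if $W_x(y)<1/(4kn)$, and the integer $\lfloor-\log_2W_x(y)\rfloor$ otherwise. There are at most $M:=\Gamma(\delta)(2+\log_2(4kn))^k$ labels.

Let $p,q$ have the same label, and let $\cY'$ be their common set of outputs that are not small. On $\cY'$ we have $p\le2q$, and hence $(p-q)^2/q\le6(\sqrt p-\sqrt q)^2$. Therefore
\[
\sum_{y\in\cY'}\frac{p(y)^2}{q(y)}\le6h(p,q)^2+2-q(\cY')\le1+24\delta^2+\frac1{4n}.
\]

Suppose that two code words $u\neq v$ have the same labels in all positions. The product $\Omega$ of the corresponding sets $\cY'$ has $W_u(\Omega)\ge\frac34$. For any event $A$ with $W_u(A)\ge\frac34$, Cauchy--Schwarz gives
\[
\tfrac14\le W_u(A\cap\Omega)^2\le W_v(A)\,e^{24n\delta^2+1/4}.
\]
Taking $A=\cD_u$ and then $A=\cD_v^c$, we obtain
\[
e^{-nE}=\min\{\lambda_1,\lambda_2\}\ge\tfrac14e^{-0.24nE-1/4},
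\]
which contradicts $nE\ge3$. Hence $N\le M^n$, and $\ln M=\ln\Gamma(\sqrt E/10)+O(\ln\ln n)$ gives the claim.
\end{proof}

\section{Conclusions and discussion}\label{sec:concl}
The upper bounds in \eqref{eq:gap} are the true capacities, for all memoryless channels. The proof needs neither a curve in the channel image nor a reduction to the Bernoulli channel. For doubling channels, one single-letter packing number describes the best codes up to a factor $e^{O(n)}$ for all exponents $E\ge3/n$. In this sense, identification is no harder than telling code words apart in pairs.

Several finer questions remain. We do not determine the additive constant in Theorem~\ref{thm:RR}. We also do not determine the worst possible coefficient of the double logarithm in Theorem~\ref{thm:RRgeneral}. The power $30$ in Theorem~\ref{thm:code} was not optimised, although Proposition~\ref{prop:sharp} shows that some dependence on $\Lambda$ is necessary. Finally, our constants are large and the expurgation is existential, so efficient codes of comparable size remain to be found.

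\end{document}
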